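\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\h}{\mathcal H}
\newcommand{\rt}{\mathcal I}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\aabs}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[X-ray tomography with rough speed and attenuation]{X-ray tomography on spherically symmetric manifolds with rough wave speed and rough attenuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

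\begin{document}

\begin{abstract}
We prove that on a spherically symmetric manifold of dimension three or higher the Herglotz condition alone makes the attenuated X-ray transform injective on $L^2$, for every bounded attenuation.
The wave speed needs no regularity, and the attenuation needs neither regularity nor symmetry.
In dimension two the same holds if the attenuation is analytic in the angle (for example radial), or if the wave speed is piecewise $C^{1,\nu}$ with $\nu>1/2$.
Conversely, on a planar annulus with a $C^{1,1}$ wave speed the Herglotz condition is necessary.
The main new tool is a pair of uniform estimates for the Abel transforms associated with a monotone function.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to find out how little is needed for X-ray tomography in spherical symmetry.
Let $M=\bar B(0,1)\setminus\bar B(0,R)\subset\R^n$, where $R\in[0,1)$ and $n\geq2$, and let $r$ be the radial coordinate.
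A wave speed $c\colon(R,1]\to(0,\infty)$ defines the metric $c(r)^{-2}e$, where $e$ is the Euclidean metric.
We ask whether a function $f$ is determined by its attenuated X-ray transform
\begin{equation}
\label{eq:xrt}
\rt^\lambda f(\gamma)=\int_0^L\exp\left(\int_0^s\lambda(\gamma(s'))\der s'\right)f(\gamma(s))\der s,
\end{equation}
where $\gamma\colon[0,L]\to M$ runs over the unit speed geodesics with both ends on the outer boundary $r=1$.
Functions are complex-valued.
We write $L^p_\loc(M)$ for those that are in $L^p$ on $\{r>r_0\}$ for every $r_0>R$.

De Hoop and Ilmavirta~\cite{dHI} proved that $\rt^\lambda$ is injective on $L^2(M)$ if $c$ is piecewise $C^{1,1}$ and satisfies the Herglotz condition, and $\lambda$ is radial and Lipschitz.
They left open whether the Herglotz condition and the regularity of $c$ are necessary.
We show that the regularity can be dropped altogether, whereas the Herglotz condition cannot.
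In dimension three and higher we simultaneously drop every assumption on $\lambda$ except boundedness.

\subsection{The Herglotz condition}

Throughout, $\rho(r)=r/c(r)$.
The classical condition $\rho'>0$ can be stated without derivatives.

\begin{definition}
\label{def:herglotz}
A wave speed satisfies the \emph{Herglotz condition of order} $\beta\geq1$ if $\rho$ is increasing and left continuous, and for every $b\in(R,1]$ there are $\kappa,\delta>0$ so that
\begin{equation}
\label{eq:herglotz}
\rho(r)-\rho(s)\geq\kappa(r-s)^\beta
\quad\text{whenever }b-\delta<s<r\leq b.
\end{equation}
If no order is mentioned, we mean $\beta=1$.
\end{definition}

Left continuity is only a normalization, and the condition gets weaker as $\beta$ grows.
The wave speeds of~\cite{dHI} satisfy it with $\beta=1$.
So do wave speeds with a dense set of jumps or with a Cantor part.

We call $c$ \emph{piecewise} $C^{1,\nu}$ if $(R,1]$ is a finite union of intervals $(a,b]$ on each of which $c$ is locally $C^{1,\nu}$.
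When $n=2$, we call $\lambda=\sum_k\lambda_k(r)e^{ik\theta}$ \emph{analytic in the angle} if for each $r_0>R$ there are $C,\eps>0$ with $\abs{\lambda_k(r)}\leq Ce^{-\eps\abs k}$ for $r>r_0$ and all $k$.
Every bounded radial attenuation is of this kind.

\subsection{Overview of results and methods}

The results are as follows.

\begin{itemize}
\item
Let $n\geq3$, and assume the Herglotz condition of some order $\beta<2$.
Then $\rt^\lambda$ is injective on $L^2$ for every $\lambda\in L^\infty$.
(See theorem~\ref{thm:3d}.)
\item
Let $n=2$.
Under the same condition, $\rt^\lambda$ is injective on $L^1$ if $\lambda$ is analytic in the angle.
If $c$ is piecewise $C^{1,\nu}$ with $\nu>1/2$ and $\beta=1$, then $\rt^\lambda$ is injective on $L^2$ for every $\lambda\in L^\infty$.
(See theorem~\ref{thm:2d}.)
\item
The range $\beta<2$ is optimal in every dimension.
If $n=2$, $R>0$ and $c\in C^{1,1}([R,1])$, then injectivity is equivalent to the Herglotz condition.
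If $n\geq3$, $R>0$ and $c\in C^2([R,1])$, then injectivity forces $\rho'>0$ on $(R,1)$.
(See theorem~\ref{thm:necessity}.)
\end{itemize}

One case remains open.
We do not know whether $\rt^\lambda$ is injective when $n=2$, the wave speed is rougher than above, and at the same time the attenuation is not analytic in the angle.

As in~\cite{dHI}, we use angular Fourier analysis and layer stripping.
The Neumann series used there to invert the Abel transforms needs a Lipschitz kernel, and it treats one angular frequency at a time.
A non-radial attenuation couples all frequencies, so we need estimates that are uniform in the frequency.
We get them by letting the ray parameter be complex.
For $n\geq3$ they show that in a thin layer the integrals of $f$ over complete geodesics control its integrals over partial geodesics, and then any bounded attenuation is a small perturbation.
For $n=2$ we construct solutions of the transport equation that are holomorphic in the direction.

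\subsection{Related results}

For smooth radial wave speeds injectivity goes back to Romanov~\cite{R} and Sharafutdinov~\cite{S}; see also~\cite[Chapter~2]{PSU}.
The method of~\cite{dHI} was extended to Finsler metrics in~\cite{IM}.
For $n\geq3$ the theorems of Uhlmann and Vasy~\cite{UV} and of Paternain, Salo, Uhlmann and Zhou~\cite{PSUZ} need no symmetry, but the metric and the weight are smooth.
On simple manifolds the unattenuated transform is injective on Lipschitz functions for $C^{1,1}$ metrics~\cite{IK}, and on $L^p$, $p>1$, for $C^{5,\nu}$ metrics~\cite{KMS}.
Our manifolds may have conjugate points, and our metrics may be discontinuous.

In Euclidean space of dimension $n\geq3$, general weights are covered by~\cite{F} when they are $C^2$ and by~\cite{I} when they have more than one derivative.
Goncharov and Novikov~\cite{GN} found a H\"older continuous positive weight with a kernel.
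Our proof needs one derivative along the rays and none across them; see remark~\ref{rmk:weights}.

In dimension two, arbitrary smooth attenuation was treated in the plane by Arbuzov, Bukhgeim and Kazantsev~\cite{ABK} and by Novikov~\cite{N}, and on simple surfaces by Salo and Uhlmann~\cite{SU}.
Complexifying the direction is an idea from~\cite{ABK,N}.
From~\cite{SU} we take holomorphic integrating factors and the strategy of showing that a solution is both holomorphic and antiholomorphic.
To our knowledge, the second part of theorem~\ref{thm:2d} is new even for smooth $c$ and $\lambda$, because it allows conjugate points.

\subsection{The structure of the paper}

Section~\ref{sec:abel} contains the estimates for Abel transforms, and section~\ref{sec:geod} describes the geodesics.
Injectivity is proved in section~\ref{sec:3d} for $n\geq3$ and in section~\ref{sec:2d} for $n=2$.
The latter does not use the estimates of section~\ref{sec:abel}.
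The counterexamples are in section~\ref{sec:necessity}.

\section{Abel transforms}
\label{sec:abel}

In this section $C$ denotes an absolute constant which may change from line to line.

\subsection{Definitions}

Let $V\colon(0,D)\to\R$ be bounded and strictly increasing, and let $E_0=\sup V$.
We assume that
\begin{equation}
\label{eq:tau}
\tau\coloneqq\sup_{E\in\R}\int_0^D\abs{E-V(y)}^{-1/2}\der y\leq1.
\end{equation}
For $E\in\R$ let $y_E=\sup\{y;V(y)<E\}$, or $y_E=0$ if this set is empty, and let
\[
t_E(y)=\abs{\int_y^{y_E}\abs{E-V(y')}^{-1/2}\der y'}.
\]
Given $a\in L^2(0,D)$, define an even function $F_E$ on $\R$ by $F_E(\pm t_E(y))=a(y)$ for $y<y_E$, and $F_E=0$ elsewhere.
It is supported in $[-\tau,\tau]$, and its Fourier transform
\[
\hat F_E(k)=\int_\R F_E(t)e^{-ikt}\der t=2\int_0^{y_E}\frac{\cos(kt_E(y))}{\sqrt{E-V(y)}}a(y)\der y
\]
is an Abel transform of $a$.
Up to a change of variables, these are the transforms $\mathcal A_k$ of~\cite{dHI}.

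Let $\der\mu=(E_0-E)^{-1/2}\der E$ on $(-\infty,E_0)$.
Fubini's theorem gives
\begin{equation}
\label{eq:isometry}
\int\aabs{F_E}_{L^2}^2\der\mu(E)=2\pi\aabs a_{L^2}^2.
\end{equation}
For $k\in\R$ and $K>0$ we set
\[
q(k)=\int\lvert\hat F_E(k)\rvert^2\der\mu(E),
\qquad
Q(K)=\int_\R\frac{K}{K^2+k^2}q(k)\der k.
\]
The next theorem says that $q$ cannot concentrate at high frequencies and cannot have sharp peaks.
The constants do not depend on $V$.

\begin{theorem}
\label{thm:abel}
For every $a\in L^2(0,D)$ we have
\begin{align}
Q(K)&\leq\frac CK\int_{-K}^Kq(k)\der k&&\text{for }K>0,\label{eq:tail}\\
q(k)&\leq Ck^{1/2}Q(k)&&\text{for }k\geq1.\label{eq:peak}
\end{align}
\end{theorem}

Since $F_E$ is even, $q$ is the sum of the contributions of $\re a$ and $\im a$.
By~\eqref{eq:isometry} it depends continuously on $a\in L^2$, uniformly in $k$.
In the next two subsections we may therefore assume that $a$ is real, bounded and non-zero.

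\subsection{A contour identity}

For a real compactly supported $F\in L^2(0,\infty)$ and $z\in\C$, let
\[
g[F](z)=\int_0^\infty F(t)e^{-zt}\der t,
\qquad
m[F](z)=\iint_{0<s<t}F(s)F(t)e^{-z(t-s)}\der s\,\der t.
\]
The function $G(t)=\int_t^\infty F(s)e^{-z(s-t)}\der s$ solves $G'=zG-F$.
Integrating $(\abs G^2)'$ over $(0,\infty)$ gives
\begin{equation}
\label{eq:energy}
2\re m[F](z)=\abs{g[F](z)}^2+2\re z\aabs G_{L^2(0,\infty)}^2.
\end{equation}

We apply this to $F_E$ on $(0,\infty)$, and also to the function $\tilde F_E$ that lives beyond the turning point: $\tilde F_E(t_E(y))=a(y)$ for $y>y_E$, and $\tilde F_E=0$ elsewhere.
Write $g_E,m_E$ and $\tilde g_E,\tilde m_E$ for the resulting functions.
We regard $g=(g_E)$ and $\tilde g=(\tilde g_E)$ as functions of $z$ with values in $L^2(\mu)$, and define
\begin{gather*}
m(z)=\int m_E(z)\der\mu,
\qquad
\tilde m(z)=\int\tilde m_E(z)\der\mu,\\
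m_\infty(z)=\int_{E_0}^\infty\frac{m_E(z)}{\sqrt{E-E_0}}\der E,
\qquad
\Gamma(z)=\int g_E(z)\tilde g_E(-iz)\der\mu.
\end{gather*}
The integrals converge, since the integral in~\eqref{eq:tau} is $O(\abs E^{-1/2})$ for large $\abs E$.
The functions $g,\tilde g,m,\tilde m,m_\infty$ are entire, real on the real axis, and bounded for $\re z\geq0$.
By~\eqref{eq:energy},
\begin{equation}
\label{eq:positivity}
\aabs{g(z)}^2\leq2\re m(z),
\quad
\aabs{\tilde g(z)}^2\leq2\re\tilde m(z),
\quad
\re m_\infty(z)\geq0
\end{equation}
for $\re z\geq0$, with equality in the first two when $\re z=0$.

Let $q_+(k)=\aabs{g(ik)}^2=2\re m(ik)$.
Plancherel's theorem for real $z$ and analytic continuation give
\begin{equation}
\label{eq:poisson}
m(z)=\frac1\pi\int_0^\infty\frac{z}{z^2+\eta^2}q_+(\eta)\der\eta,
\qquad\re z>0.
\end{equation}
In particular
\begin{equation}
\label{eq:doubling}
m(K')\leq\max(K/K',K'/K)\,m(K)
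\quad\text{for }K,K'>0.
\end{equation}
Also, $Q(K)=\pi\int\iint F_E(s)F_E(t)e^{-K\abs{t-s}}\der s\,\der t\,\der\mu=4\pi m(K)+2\pi\aabs{g(K)}^2$, so
\begin{equation}
\label{eq:Qm}
4\pi m(K)\leq Q(K)\leq8\pi m(K).
\end{equation}

\begin{lemma}
\label{lma:contour}
We have $\im(m-i\Gamma)(ik)\leq0$ for $k>0$.
For $z\neq0$ in the closed first quadrant,
\begin{equation}
\label{eq:Gamma}
\abs{\Gamma(z)}\leq10\sqrt{m(\abs z)\re m(z)}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $z$.
For $\im E\geq0$ let $w(y)=\sqrt{E-V(y)}$, with values in the closed first quadrant, and let
\[
\Phi(E)=\iint_{y'<y}\frac{a(y)a(y')}{w(y)w(y')}\exp\left(-z\int_{y'}^y\frac{\der s}{w(s)}\right)\der y'\der y.
\]
We have $\abs w^2\geq\abs{\re E-V}$.
Thus by~\eqref{eq:tau} and dominated convergence $\Phi$ is holomorphic in the upper half plane, is $O((1+\abs E)^{-1})$, and has the value $\Phi(E)$ as its vertical limit at a real $E$.
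For real $E$ we have $w>0$ on $(0,y_E)$ and $w=i\abs w$ on $(y_E,D)$.
Splitting the domain of integration accordingly gives
\[
\Phi(E)=m_E(z)-ig_E(z)\tilde g_E(-iz)-\tilde m_E(-iz),
\]
where the last two terms vanish if $E>E_0$.

The branch of $(E_0-E)^{-1/2}$ in the upper half plane which is positive for $E<E_0$ equals $i(E-E_0)^{-1/2}$ for $E>E_0$.
By Cauchy's theorem the integral of $(E_0-E)^{-1/2}\Phi(E)$ over $\R$ vanishes.
That is,
\begin{equation}
\label{eq:contour}
m(z)-i\Gamma(z)=\tilde m(-iz)-im_\infty(z).
\end{equation}
At $z=ik$ the imaginary part of the right-hand side is $-\re m_\infty(ik)\leq0$.
This is the first claim.

At $z=K>0$ the real part of~\eqref{eq:contour} and~\eqref{eq:positivity} give
\[
\tfrac12\aabs{\tilde g(-iK)}^2=m(K)+\im\Gamma(K)\leq m(K)+\sqrt{2m(K)}\aabs{\tilde g(-iK)}.
\]
Hence $\aabs{\tilde g(\pm iK)}^2\leq12m(K)$ for all $K>0$.
Now fix $K$.
The function $\tilde g(\zeta)\sqrt{K\zeta}/(K+\zeta)$ is bounded and holomorphic for $\re\zeta>0$.
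By~\eqref{eq:doubling} its norm is at most $\sqrt{12m(K)}$ on the imaginary axis, and hence in the whole half plane.
So $\aabs{\tilde g(\zeta)}^2\leq48m(K)$ when $\abs\zeta=K$ and $\re\zeta\geq0$.
Taking $\zeta=-iz$ and using~\eqref{eq:positivity} gives~\eqref{eq:Gamma}.
\end{proof}

\subsection{Frequency estimates}

\begin{proof}[Proof of theorem~\ref{thm:abel}]
By~\eqref{eq:poisson} and lemma~\ref{lma:contour}, for $k>0$
\begin{equation}
\label{eq:hilbert}
\frac1\pi\,\mathrm{p.v.}\int_0^\infty\frac{k\,q_+(\eta)}{\eta^2-k^2}\der\eta
=\im m(ik)\leq\abs{\Gamma(ik)}\leq C\sqrt{m(k)q_+(k)}.
\end{equation}
Fix a non-negative $\chi\in C_0^\infty(\frac14,\frac12)$ with integral one.
The function $\eta\mapsto\mathrm{p.v.}\int k\chi(k)(\eta^2-k^2)^{-1}\der k$ is bounded, and it is at least $\frac14\eta^{-2}$ for $\eta\geq1$.
Write $S=K^{-1}\int_0^Kq_+$.
Integrating~\eqref{eq:hilbert} against $K^{-1}\chi(k/K)$ and using~\eqref{eq:doubling}, we find
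\[
\int_K^\infty\frac K{\eta^2}q_+(\eta)\der\eta\leq CS+C\sqrt{m(K)S}.
\]
By~\eqref{eq:poisson} the left-hand side is at least $\pi m(K)-S$.
Therefore $m(K)\leq CS$.

This inequality improves itself.
For an absolute constant $\eps>0$,
\[
\frac{\der}{\der K}\frac{m(K)}K
=-\frac2\pi\int_0^\infty\frac{Kq_+(\eta)}{(K^2+\eta^2)^2}\der\eta
\leq-\frac{S}{2\pi K^2}
\leq-\frac\eps K\cdot\frac{m(K)}K.
\]
Let $A>1$ and $K_1=K/A$.
Integrating and using~\eqref{eq:Qm} gives $Q(K)/K\leq2A^{-\eps}Q(K_1)/K_1$.
Consequently
\[
\frac{Q(K_1)}{K_1}
\leq\frac1{K_1^2}\int_{-K}^Kq+\frac{2Q(K)}K
\leq\frac{A^2}{K^2}\int_{-K}^Kq+4A^{-\eps}\frac{Q(K_1)}{K_1}.
\]
We choose $A$ so that $4A^{-\eps}=\frac12$ and absorb the last term.
Since $Q(K)/K\leq Q(K_1)/K_1$, this proves~\eqref{eq:tail}.

For~\eqref{eq:peak}, consider $h=m-i\Gamma$, which is bounded in the first quadrant.
On the imaginary axis $\im h\leq0$.
On the real axis $\im h(K)\leq10m(K)\leq10m(k)(K/k+k/K)$ for any $k>0$.
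The harmonic function $\re(z/k+k/z)$ is non-negative in the quadrant, so the maximum principle gives $\im h(z)\leq10m(k)\re(z/k+k/z)$.
Taking $k=\abs z$, and using~\eqref{eq:Gamma} for the real part, we get
\[
\im h(z)\leq20m(\abs z),
\qquad
\re h(z)\geq\tfrac12\re m(z)-50m(\abs z).
\]

Now fix $k\geq1$ and consider the disc with center $z_0=k/2+ik$ and radius $k/2$.
In this disc $m(\abs z)\leq2m(k)$.
Thus $H=h+(101-41i)m(k)$ takes its values in the open fourth quadrant, and $\re m\leq2\re H$.
It follows that $iH^2$ has positive real part.
A holomorphic function $P$ with positive real part in the unit disc satisfies $\abs{P(\zeta)}\leq C\abs{P(0)}/(1-\abs\zeta)$, and so
\[
\abs{H(\tfrac12+ik)}^2\leq Ck\abs{H(z_0)}^2.
\]
By~\eqref{eq:poisson} and~\eqref{eq:Gamma} we have $\abs{H(z_0)}\leq Cm(k)$.
Hence $\re m(\frac12+ik)\leq Ck^{1/2}m(k)$.

Finally, let $G$ be the function in~\eqref{eq:energy} for $F=F_E$ and $z=\frac12+ik$.
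Then $g_E(ik)=G(0)+\frac12\int_0^1G(t)e^{-ikt}\der t$, so~\eqref{eq:energy} gives $\abs{g_E(ik)}^2\leq4\re m_E(\frac12+ik)$.
As $\hat F_E(k)=2\re g_E(ik)$, estimate~\eqref{eq:peak} follows from~\eqref{eq:Qm}.
\end{proof}

\subsection{Legendre weights}

Let $P_\ell$ be the Legendre polynomial of degree $\ell$.
Its generating function gives
\begin{equation}
\label{eq:legendre}
P_\ell(\cos t)=\sum_kw_{\ell k}e^{ikt},
\qquad
w_{\ell,\ell-2j}=4^{-\ell}\binom{2j}j\binom{2\ell-2j}{\ell-j},
\end{equation}
where $k=-\ell,-\ell+2,\dots,\ell$.
The weights $w_{\ell k}$ sum to one.
With $L=\ell+1$, they are comparable to $L^{-1/2}(L-\abs k)^{-1/2}$ by Stirling's formula.

Let $a\in L^2(0,D)$ be complex-valued again, and consider the partial integrals
\[
u_{k,E}(t)=\int_{-\infty}^tF_E(s)e^{-iks}\der s.
\]

\begin{lemma}
\label{lma:partial}
There is an absolute constant $\tau_0\in(0,1]$ so that if $\tau\leq\tau_0$, then for every $\ell\geq0$
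\[
\sum_kw_{\ell k}\int\int_{-1}^1\abs{u_{k,E}(t)}^2\der t\,\der\mu\leq C\sum_kw_{\ell k}q(k).
\]
\end{lemma}

\begin{proof}
The index $j$ will run over $\ell+2\Z$.
We write $w_k=w_{\ell k}$ and $\Sigma=\sum_kw_kq(k)$.

We first show that $Q(L)\leq C\Sigma$.
Equip $H^1(\R)$ with the norm given by $\aabs h_L^2=\aabs{h'}_{L^2}^2+L^2\aabs h_{L^2}^2$.
Then $\aabs h_{L^2(-\tau,\tau)}^2\leq2\tau\aabs h_{L^2}\aabs{h'}_{L^2}\leq\tau\aabs h_L^2$.
Hence multiplication by $\max(-\tau,\min(t,\tau))$ has norm at most $2\sqrt\tau$ on this space, and also on its dual.
Applied to $F_E$, this gives
\begin{equation}
\label{eq:derivative}
\int_\R\frac{\lvert\hat F_E'(\eta)\rvert^2}{L^2+\eta^2}\der\eta
\leq4\tau\int_\R\frac{\lvert\hat F_E(\eta)\rvert^2}{L^2+\eta^2}\der\eta.
\end{equation}
The intervals $I_j=[j-1,j+1]$ with $\abs j\leq\ell$ tile $[-L,L]$, and $\int_{I_j}\lvert\hat F_E\rvert^2\leq C\lvert\hat F_E(j)\rvert^2+C\int_{I_j}\lvert\hat F_E'\rvert^2$.
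By~\eqref{eq:tail} and~\eqref{eq:derivative},
\[
LQ(L)\leq C\int_{-L}^Lq\leq C\sum_{\abs j\leq\ell}q(j)+C\tau LQ(L).
\]
For small $\tau$ the last term is absorbed.
Since $w_j\geq1/(CL)$, we get $Q(L)\leq C\Sigma$.

Next we expand $u_{k,E}$ on $(-\pi/2,\pi/2)$ in the orthogonal basis $e^{i(j-k)t}$.
Integration by parts shows that for $j\neq k$ the coefficient is at most $C(\lvert\hat F_E(j)\rvert+\lvert\hat F_E(k)\rvert)/\abs{j-k}$.
The mean is controlled by the other coefficients, because $u_{k,E}$ vanishes on $(-\pi/2,-1)$.
Thus the left-hand side of the claim is at most
\[
C\sum_jW_jq(j),
\qquad
W_j=\sum_k\frac{w_k}{1+(j-k)^2}.
\]
We split this sum into three parts.

If $\abs j\leq\ell$, then $w_k\leq Cw_j(1+\abs{j-k})^{1/2}$ and so $W_j\leq Cw_j$.
These terms contribute at most $C\Sigma$.

If $\ell<\abs j\leq2L$ and $d=\abs j-\ell$, then
\[
W_j\leq CL^{-1/2}\sum_{i\geq0}(i+1)^{-1/2}(d+i)^{-2}\leq CL^{-1/2}d^{-3/2}.
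\]
By~\eqref{eq:peak} we have $q(j)\leq CL^{1/2}Q(L)$, so these terms contribute at most $CQ(L)$.

If $\abs j>2L$, then $W_j\leq4j^{-2}$.
We have $\lvert\hat F_E(j)\rvert^2\leq C\int_{I_j}(\lvert\hat F_E\rvert^2+\lvert\hat F_E'\rvert^2)$, so by~\eqref{eq:derivative} these terms contribute at most $CQ(L)/L$.
\end{proof}

\section{Geodesics and layers in spherical symmetry}
\label{sec:geod}

\subsection{Geodesics}

We define geodesics by their conservation laws, which require no derivatives of $c$.
In this subsection $\rho$ is either increasing or continuous.
For a ray parameter $p\in(\inf\rho,\rho(1))$ let $r_p=\sup\{r;\rho(r)\leq p\}$ and
\[
\vartheta_p(r)=\int_{r_p}^r\frac{p\,\der s}{s\sqrt{\rho(s)^2-p^2}},
\qquad r_p\leq r\leq1.
\]
By Fubini's theorem $\vartheta_p(1)<\infty$ for almost every $p$.
For such $p$ and $A\in O(n)$, the geodesic $\gamma_{p,A}$ is parametrized by the angle $t\in[-\vartheta_p(1),\vartheta_p(1)]$ as
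\[
\gamma_{p,A}(t)=\vartheta_p^{-1}(\abs t)\,A(\cos t,\sin t,0,\dots,0).
\]
Its arc length element is $p^{-1}\rho^2\der t$.

For smooth $c$ these are the usual geodesics.
At a jump of $c$ they are refracted by Snell's law, or totally reflected if $r_p$ is the location of the jump.
For $f\in L^1_\loc(M)$ and $\lambda\in L^\infty_\loc(M)$, Fubini's theorem shows that~\eqref{eq:xrt} is defined for almost every $(p,A)$.
By $\rt^\lambda f=0$ we mean that it vanishes almost everywhere.

\subsection{Layer stripping}
\label{sec:layers}

Assume the Herglotz condition of order $\beta<2$, and suppose $\rt^\lambda f=0$.
Let $b\in[R,1]$ be the least radius such that $f$ vanishes almost everywhere on $\{r>b\}$.
To prove injectivity, we assume $b>R$ and show that $f$ also vanishes in a thin layer $b-\delta<r<b$.
This is a contradiction.

We only use the geodesics with $\rho(b-\delta)<p<\rho(b)$.
Their parts in $\{r>b\}$ merely multiply~\eqref{eq:xrt} by a non-zero number, so we cut these parts off and regard $r=b$ as the boundary.

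\begin{remark}
If $c$ is piecewise continuous, it is continuous in the layer for small $\delta$, and none of these geodesics is reflected.
Our theorems then hold for the transform of~\cite{dHI}, which omits reflected geodesics.
In general they cannot be omitted: if $\rho$ is a pure jump function, almost every geodesic is reflected.
\end{remark}

In the layer we introduce the variables
\begin{equation}
\label{eq:variables}
y=\int_r^b\frac{\der s}{s\rho(s)}\in(0,D),
\qquad
V(y)=\rho(r)^{-2},
\qquad
E=p^{-2}.
\end{equation}
Then $\vartheta_p(r)=t_E(y)$, and we are in the setting of section~\ref{sec:abel}.
Condition~\eqref{eq:herglotz} gives $\abs{E-V(y)}\geq\kappa'\abs{y-y_E}^\beta$ for all real $E$, where $\kappa'>0$ does not depend on the small number $\delta$.
Therefore
\begin{equation}
\label{eq:thin}
\tau=O(\delta^{1-\beta/2})\quad\text{as }\delta\to0.
\end{equation}

\section{The X-ray transform in dimension three and higher}
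\label{sec:3d}

\begin{theorem}
\label{thm:3d}
Let $n\geq3$ and $R\in[0,1)$.
Suppose $c$ satisfies the Herglotz condition of some order $\beta<2$, and let $\lambda\in L^\infty_\loc(M)$.
Then $\rt^\lambda$ is injective on $L^2_\loc(M)$.
\end{theorem}

\begin{remark}
Since $R$ is arbitrary, this is also a support theorem: the geodesics that stay in $\{r>r_0\}$ determine $f$ there.
The same applies to theorem~\ref{thm:2d}.
\end{remark}

\begin{remark}
\label{rmk:weights}
The proof applies to any measurable weight whose modulus is bounded above and below by positive constants and which is uniformly Lipschitz along the geodesics.
Its dependence on the geodesic is arbitrary.
Lipschitz continuity cannot be replaced by H\"older continuity with a small exponent~\cite{GN}.
For $n=2$ the statement is false even for smooth weights~\cite{B}.
\end{remark}

\begin{proof}[Proof of theorem~\ref{thm:3d}]
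Suppose $\rt^\lambda f=0$.
By Fubini's theorem and invariance of the Haar measure, the restrictions of $f$ and $\lambda$ to almost every three-dimensional subspace satisfy the same assumptions.
So we may take $n=3$.

We work in a layer as in section~\ref{sec:layers}, using the variables~\eqref{eq:variables}.
By~\eqref{eq:thin} we may assume that $\tau\leq\tau_0$.
The geodesic $\gamma=\gamma_{p,A}$ is in the layer for $\abs t<T$, where $T=t_E(0)\leq\tau$.
Define
\[
u(t)=\int_{-T}^t(\rho^2f)(\gamma(s))\der s,
\qquad
W(t)=\exp\left(-\frac1p\int_t^T(\rho^2\lambda)(\gamma(s))\der s\right).
\]
Then $W(T)=1$ and $\abs{W'}\leq\Lambda$, where $\Lambda$ is independent of $\gamma$ and of the small number $\delta$.
The assumption $\rt^\lambda f=0$ says that $\int_{-T}^TWu'=0$.
Integrating by parts gives $u(T)=\int_{-T}^TW'u$, and so
\begin{equation}
\label{eq:small}
\abs{u(T)}^2\leq2\tau\Lambda^2\int_{-T}^T\abs u^2\der t.
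\end{equation}

Expand $\rho^2f=\sum_ja_j(y)Y_j(\omega)$, where $Y_j$ are spherical harmonics of degree $\ell_j$, orthonormal for the probability measure on $S^2$.
With the normalized Haar measure, the mean value property of spherical harmonics reads
\[
\int_{O(3)}Y_i(A\omega)\overline{Y_j(A\omega')}\der A=\delta_{ij}P_{\ell_j}(\omega\cdot\omega').
\]
Together with~\eqref{eq:legendre} it gives
\[
\int_{O(3)}\abs{u(t)}^2\der A=\sum_j\sum_kw_{\ell_jk}\lvert u^j_{k,E}(t)\rvert^2,
\]
where $u^j_{k,E}$ are the partial integrals of lemma~\ref{lma:partial} for $a=a_j$.
At $t=T$ they equal $\hat F^j_E(k)$.
Summing lemma~\ref{lma:partial} over $j$ and then using~\eqref{eq:small}, we obtain
\[
N\coloneqq\iint\int_{-T}^T\abs u^2\der t\,\der A\,\der\mu
\leq C\iint\abs{u(T)}^2\der A\,\der\mu
\leq2C\tau\Lambda^2N.
\]
By~\eqref{eq:isometry} $N$ is finite.
For small $\delta$ we have $2C\tau\Lambda^2<1$, so $N=0$.
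Hence $f$ vanishes along almost every geodesic in the layer, and by~\eqref{eq:isometry} almost everywhere in the layer.
\end{proof}

\section{The X-ray transform in dimension two}
\label{sec:2d}

\begin{theorem}
\label{thm:2d}
Let $n=2$, $R\in[0,1)$ and $\lambda\in L^\infty_\loc(M)$.
\begin{enumerate}
\item
\label{item:analytic}
If $c$ satisfies the Herglotz condition of some order $\beta<2$ and $\lambda$ is analytic in the angle, then $\rt^\lambda$ is injective on $L^1_\loc(M)$.
\item
\label{item:bounded}
If $c$ satisfies the Herglotz condition and is piecewise $C^{1,\nu}$ with $\nu>1/2$, then $\rt^\lambda$ is injective on $L^2_\loc(M)$.
\end{enumerate}
\end{theorem}

The two parts share the framework of the next subsection.
In this section $C$ may depend on $c$ and $b$, but not on the small number $\delta$ or on the frequency $k$.

\subsection{The transport equation}
\label{sec:transport}

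Suppose $\rt^\lambda f=0$, and let $b$ be as in section~\ref{sec:layers}.
Multiplying $c$ by a constant only rescales $f$ and $\lambda$, so we assume $\rho(b)=1$.
We use the depth $x=\log(b/r)\in(0,\delta)$ and regard $\rho$ as a function of $x$.
It decreases strictly from $1$ to $s=\rho(\delta-)$, and we take $\delta$ so small that $s\geq4/5$.
From now on $f$ and $\lambda$ stand for $\rho^2f$ and $\rho^2\lambda$.

Let $\T=\R/2\pi\Z$ and $\Omega=(0,\delta)\times\T\times\T$, with coordinates $(x,\theta,\psi)$ and Lebesgue measure.
Put $p=\rho(x)\cos\psi$ and $w=\rho(x)\sin\psi$.
An \emph{orbit} is a curve on which $p$ is constant, $\der x/\der\sigma=w$ and $\der\theta/\der\sigma=p$.
We write $X=\der/\der\sigma$ for the derivative along orbits.

If $\abs p>s$, the orbit starts at $x=0$, turns at $x_p=\sup\{x;\rho(x)>\abs p\}$, where $w$ changes sign, and returns to $x=0$.
These orbits are the geodesics in the layer, in both orientations, and their arc length element is $\rho^2\der\sigma$.
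If $\abs p<s$, the orbit crosses the layer upwards or downwards.
Since $\der\psi=\der p/\abs w$, the measure of $\Omega$ is $\der\sigma\,\der p\,\der\theta_0$, where $\theta_0$ is the initial angle of the orbit.

Let $u$ solve $Xu+\lambda u=f$ along the orbits, with $u=0$ at $x=0$.
A returning orbit meets $x=0$ twice, and the two conditions are compatible precisely because $\rt^\lambda f=0$.
The orbits have bounded duration, by~\eqref{eq:tau2} below.
So if $f$ is in $L^1$ or $L^2$, the same is true of $u$ and of its trace at $x=\delta$, the latter with respect to $\abs w\der\theta\,\der\psi$.
Integrating $X(uv)$ along the orbits gives
\begin{equation}
\label{eq:green}
\int_\Omega u(Xv-\lambda v)+\int_\Omega fv=\int_{x=\delta}uvw\,\der\theta\,\der\psi
\end{equation}
whenever $v$ is absolutely continuous along almost every orbit and the integrals converge.

Let $\h_j\subset L^2(\Omega)$ consist of the functions whose Fourier series in $\psi$ contain only frequencies $\geq j$.
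If $v\in\h_1$, the term $\int fv$ vanishes.

\emph{It suffices to prove that $u$ has only positive frequencies in $\psi$.}
Indeed, the same result for $\bar f$ and $\bar\lambda$ then shows that $u$ has only negative frequencies.
Thus $u=0$, and $f=0$ in the layer.

We now complexify the direction.
For fixed $x$, the map $\zeta\mapsto p=\rho(\zeta+\zeta^{-1})/2$ takes the unit disc conformally onto the complement of $[-\rho,\rho]$ in the Riemann sphere.
Let $\zeta(x,p)$ be its inverse, and let
\[
S(x,p)=\sqrt{p^2-\rho(x)^2}=\rho(\zeta^{-1}-\zeta)/2.
\]
Then $\re(p/S)\geq0$.
On the circle $\zeta=e^{i\psi}$ we have $w=iS$.
The half $w>0$ corresponds to the boundary values $p-i0$, and the half $w<0$ to $p+i0$.
Since $\abs S^2\geq\lvert\re p^2-\rho^2\rvert$, we get as in~\eqref{eq:thin}
\begin{equation}
\label{eq:tau2}
\tau\coloneqq\sup_{p\in\C}\int_0^\delta\frac{\der x}{\abs{S(x,p)}}\leq C\delta^{1-\beta/2}.
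\end{equation}
Also $\int_0^\delta\abs{p/S}\der x\leq2\tau$, because $\abs{p/S}\leq2$ for $\abs p\geq2$ and $\tau\geq\delta$.
The inequality $\abs{S(x,p+it)}\geq\abs{S(x,p)}$ for real $p$ and $t$ lets us take vertical limits under all the integrals below.

Call $g=g_k(x,\zeta)e^{ik\theta}$ \emph{elementary} if $g_k$ is a polynomial in $\zeta$ with bounded measurable coefficients.
The elementary functions span a dense subspace of $\h_0$.
In the variables $(x,p)$, the equation $X(v_ke^{ik\theta})=g$ reads
\begin{equation}
\label{eq:ode}
iS\partial_xv_k+ikpv_k=g_k.
\end{equation}
Integrating from the bottom of the layer gives the solution $Bg=v_ke^{ik\theta}$ with
\begin{equation}
\label{eq:bottom}
v_k(x,p)=i\int_x^\delta\exp\left(k\int_x^y\frac pS\right)\frac{g_k(y,\zeta(y,p))}{S(y,p)}\der y.
\end{equation}
Only depths $y>x$ appear, so $v_k(x,\cdot)$ is holomorphic off $[-\rho(x),\rho(x)]$.
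It vanishes at infinity and is bounded by $\tau e^{2\abs k\tau}\sup\abs g$.
Thus $Bg\in\h_1$.
The two boundary values agree at the turning point $x=x_p$.
Hence $Bg$ is absolutely continuous along the orbits, $XBg=g$, and $Bg=0$ at $x=\delta$.

\subsection{Analytic attenuation}

\begin{proof}[Proof of theorem~\ref{thm:2d}, part~\ref{item:analytic}]
Take $\delta$ so small that $2\tau<\eps$, where $\abs{\lambda_k}\leq Ce^{-\eps\abs k}$.
The series $h=\sum_kB(\lambda_ke^{ik\theta})$ converges uniformly.
Its sum is bounded, belongs to $\h_1$, and satisfies $Xh=\lambda$.

For an elementary $g$, the bounded function $v=e^hBg\in\h_1$ vanishes at $x=\delta$ and solves $Xv-\lambda v=e^hg$.
By~\eqref{eq:green}, $\int_\Omega ue^hg=0$.
Hence $ue^h$ has only positive frequencies in $\psi$.
The same is true of $u$, because $e^{-h}$ is bounded and holomorphic in $\zeta$.
\end{proof}

\subsection{A Riemann--Hilbert problem}

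For a general attenuation we need a right inverse of $X$ that is bounded uniformly in $k$, which $B$ is not.
We correct it by the following lemma.
Its proof estimates the angle between two shifted Hardy spaces, in the spirit of Helson and Szeg\H o~\cite{HS}.
We write $H^2$ for the Hardy space of the disc.

\begin{lemma}
\label{lma:rh}
Let $\chi\colon\R\to\R$ be odd and Lipschitz, with $e^{i\chi}$ $2\pi$-periodic and $0<a_1\leq\chi'\leq a_2$.
For every integer $k\geq1$ and every odd $J\in L^2(\T)$ there is $\Psi\in\zeta H^2$, depending linearly on $J$, so that
\[
\Psi(e^{i\psi})e^{-ik\chi(\psi)}-\Psi(e^{-i\psi})e^{ik\chi(\psi)}=J(\psi),
\qquad
\aabs\Psi_{L^2}\leq\frac{a_1+a_2}{2a_1}\aabs J_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $G$ be a polynomial and $H(t)=\int_\T e^{2ik\chi(\psi)}G(e^{i\psi-t})\der\psi$ for $t\geq0$.
Integration by parts gives $H'(t)=2k\int_\T\chi'e^{2ik\chi}G(e^{i\psi-t})\der\psi$.
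Thus
\[
\abs{H'-k(a_1+a_2)H}\leq k(a_2-a_1)\aabs G_{L^1(\T)}.
\]
We multiply by $e^{-k(a_1+a_2)t}$ and integrate over $t>0$.
Since $H$ is bounded, this gives $\abs{H(0)}\leq\varkappa\aabs G_{L^1}$ with $\varkappa=(a_2-a_1)/(a_2+a_1)<1$.

Let $\Pi_1$ and $\Pi_2$ be the orthogonal projections of $L^2(\T)$ onto $e^{-ik\chi}\overline{H^2}$ and $e^{ik\chi}H^2$, where the bar is complex conjugation.
Taking $G$ to be a product of two polynomials shows that $\aabs{\Pi_2\Pi_1}\leq\varkappa$.
Let $J'=(1-\Pi_2\Pi_1)^{-1}J$.
Then
\[
J=(1-\Pi_1)J'+(1-\Pi_2)\Pi_1J'
=\Psi_1(e^{i\psi})e^{-ik\chi}-\Psi_2(e^{-i\psi})e^{ik\chi}
\]
with $\Psi_1,\Psi_2\in\zeta H^2$ of norm at most $\aabs J/(1-\varkappa)$.
Since $J$ and $\chi$ are odd, the same identity holds with $\Psi_1$ and $\Psi_2$ interchanged.
We take $\Psi=(\Psi_1+\Psi_2)/2$.
\end{proof}

\subsection{Bounded attenuation}

We now make the assumptions of part~\ref{item:bounded}, with $\nu\leq1$.
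For small $\delta$ we have $\rho\in C^{1,\nu}([0,\delta])$ and $\rho'<0$.

\begin{lemma}
\label{lma:inverse}
For small $\delta$ there is a linear operator $P\colon\h_0\to\h_1$ with $\aabs P\leq C\sqrt\tau$, so that $Pg$ is absolutely continuous along almost every orbit and $XPg=g$.
The trace of $Pg$ at $x=\delta$ has only positive frequencies in $\theta$.
\end{lemma}

\begin{proof}
A crossing orbit has duration at least $\delta$.
Therefore the trace satisfies
\begin{equation}
\label{eq:trace}
\int_{x=\delta}\abs v^2\abs w\der\theta\,\der\psi\leq C_\delta(\aabs v^2+\aabs{Xv}^2).
\end{equation}
Different frequencies $k$ are orthogonal, and $X$ is a closed operator.
So it is enough to define $P$ on elementary functions, with a bound independent of $k$.
A subscript $\pm$ will denote the boundary value at $p\pm i0$.

\emph{The case $k\leq0$.}
Let $Pg=Bg$, whose trace vanishes.
The exponential in~\eqref{eq:bottom} has modulus at most one.
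By the Cauchy--Schwarz inequality and~\eqref{eq:tau2},
\[
\sum_\pm\iint_{\abs p<\rho(x)}\abs{v_{k,\pm}}^2\frac{\der p\,\der x}{\abs S}
\leq\tau^2\sum_\pm\int_0^\delta\int_{-1}^1\abs{g_{k,\pm}}^2\frac{\der p\,\der y}{\abs S}.
\]
On the right, the range $\abs p<\rho(y)$ gives the norm of $g$.
The range $\rho(y)<\abs p<1$ corresponds to real $\zeta$ with $\abs\zeta\geq\frac12$, and there $\abs{\der p/S}=\abs{\der\zeta/\zeta}$.
It is controlled by the Fej\'er--Riesz inequality $\int_{-1}^1\abs G^2\der\zeta\leq\frac12\int_\T\abs G^2\der\psi$ for $G\in H^2$~\cite[Theorem~3.13]{D}.
Thus $\aabs{Pg}\leq C\tau\aabs g$.

\emph{The case $k>0$.}
Now the stable direction of integration is downwards.
For $p\notin[-1,1]$ and $\Psi\in\zeta H^2$, equation~\eqref{eq:ode} has the solution
\begin{align*}
v_k(x,p)&=\Psi(\zeta(0,p))\exp\left(-k\int_0^x\frac pS\right)+v^0(x,p),\\
v^0(x,p)&=-i\int_0^x\exp\left(-k\int_y^x\frac pS\right)\frac{g_k}S\der y.
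\end{align*}
We choose $\Psi$ so that
\begin{equation}
\label{eq:matching}
v_{k,+}(x_p,p)=v_{k,-}(x_p,p)\quad\text{for almost every }p\text{ with }s<\abs p<1.
\end{equation}
Write $p=\cos\psi$ with $\psi\in(0,\pi)$, and let $\alpha(p)=\int_0^{x_p}p\abs w^{-1}\der x$.
Then~\eqref{eq:matching} says that
\begin{equation}
\label{eq:rh}
\Psi(e^{i\psi})e^{-ik\alpha(p)}-\Psi(e^{-i\psi})e^{ik\alpha(p)}=J(\psi)\coloneqq(v^0_+-v^0_-)(x_p,p)
\end{equation}
for $\psi\in(0,\psi_0)\cup(\pi-\psi_0,\pi)$, where $\cos\psi_0=s$.

Let us examine the phase.
With $\xi=1-\rho^2$ we have $\der x=\phi(\xi)\der\xi$ for a positive $\phi\in C^\nu$, and
\[
\alpha(\cos\psi)=T(\sin^2\psi)\cos\psi,
\qquad
T(\eta)=\int_0^\eta\frac{\phi(\xi)}{\sqrt{\eta-\xi}}\der\xi.
\]
Since $\nu>1/2$, the function $T$ is $C^1$ for $\eta>0$, and
\[
T'(\eta)=\frac{\phi(\eta)}{\sqrt\eta}+\frac12\int_0^\eta\frac{\phi(\eta)-\phi(\xi)}{(\eta-\xi)^{3/2}}\der\xi=\frac{\phi(\eta)}{\sqrt\eta}+O(1).
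\]
Hence $\frac{\der}{\der\psi}\alpha(\cos\psi)\to2\phi(0)>0$ as $\psi\to0+$.
This is the only place where the regularity of $c$ is used.

Let $\chi(\psi)=\alpha(\cos\psi)$ on $[0,\psi_0]$.
Continue $\chi$ affinely to $[\psi_0,\pi/2]$ with $\chi(\pi/2)=\pi$, and extend it to an odd function with $\chi(\psi+\pi)=\chi(\psi)+2\pi$.
For small $\delta$ it satisfies the assumptions of lemma~\ref{lma:rh}, with $a_1$ and $a_2$ independent of $\delta$.
Since $\alpha$ is odd, $e^{ik\chi}=e^{ik\alpha}$ on both arcs in~\eqref{eq:rh}.

Extend $J$ by zero to $(0,\pi)$ and then to an odd function.
As $T(\sin^2\psi)\leq C\sin\psi$, the Cauchy--Schwarz inequality gives
\[
\abs{J(\psi)}^2\leq C\sin\psi\sum_\pm\int_0^{x_p}\abs{g_{k,\pm}}^2\frac{\der x}{\abs w}.
\]
Since $\abs{\der p}=\sin\psi\,\der\psi$, we get $\aabs J_{L^2}\leq C\aabs g$.
Lemma~\ref{lma:rh} now provides a solution of~\eqref{eq:rh} with $\aabs\Psi_{L^2}\leq C\aabs g$.

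Let $Pg=v_ke^{ik\theta}$, with the boundary values of $v_k$ on $\abs p<\rho(x)$.
By~\eqref{eq:matching} it is absolutely continuous along almost every orbit, and $XPg=g$.
On an orbit $\abs{Pg}\leq\abs{\Psi_+}+\abs{\Psi_-}+\int\abs g\der\sigma$.
The duration of an orbit is at most $2\tau$, so $\aabs{Pg}^2\leq C\tau\aabs g^2$.

It remains to check that $Pg\in\h_1$.
For $j\geq0$ and $\omega\in L^\infty(0,\delta)$, let
\[
Z(p)=\int_0^\delta\omega(x)v_k(x,p)\zeta(x,p)^j\frac{\der x}{S(x,p)}.
\]
This has the form $Z_1+\Psi Z_2$, where $Z_1$ and $Z_2$ are bounded and holomorphic off $[-1,1]$, and $Z(p)=O(p^{-2})$ at infinity.
So $Z$ is an $H^2$ function of $\zeta(0,p)$ with a double zero at the origin.
Cauchy's theorem gives $\int_{-1}^1(Z_+-Z_-)\der p=0$.

For $x>x_p$ the functions $v_{k,+}$ and $v_{k,-}$ solve the same equation~\eqref{eq:ode}, so they agree by~\eqref{eq:matching}.
Hence the region $\abs p>\rho(x)$ does not contribute to $Z_+-Z_-$.
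In the remaining region $S_\pm=\pm i\abs w$, and we are left with $\iint\omega(x)v_ke^{ij\psi}\der\psi\,\der x=0$.
Thus $Pg\in\h_1$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:2d}, part~\ref{item:bounded}]
Multiplication by $\lambda$ preserves $\h_0$ and $\h_1$.
Take $\delta$ so small that $\aabs P\aabs\lambda_{L^\infty}<1$, and let $P_\lambda=(1-P\lambda)^{-1}P$.
For $g\in\h_0$ the function $v=P_\lambda g$ satisfies $v=P(g+\lambda v)$.
Therefore $v\in\h_1$ and $Xv-\lambda v=g$.
Its trace at $x=\delta$ has only positive frequencies in $\theta$, and by~\eqref{eq:trace} it is bounded in terms of $\aabs g$.

We remove the boundary term in~\eqref{eq:green} with the help of
\[
\Theta=\exp\left(i\theta+\int_x^\delta\frac p{S(y,p)}\der y\right).
\]
This function is constant along the orbits, bounded and holomorphic in $\zeta$, and $\abs\Theta\geq1$.
At $x=\delta$ it equals $e^{i\theta}$.

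Fix $g\in\h_0$, and let $v_N=\Theta^NP_\lambda(\Theta^{-N}g)$ for $N=1,2,\dots$.
Then $v_N\in\h_1$ and $Xv_N-\lambda v_N=g$, so~\eqref{eq:green} gives
\[
\int_\Omega ug=\int_{x=\delta}uv_Nw\,\der\theta\,\der\psi.
\]
Since $\aabs{\Theta^{-N}g}\leq\aabs g$, the traces of $v_N$ are bounded in $L^2(\abs w\der\theta\,\der\psi)$.
They contain only frequencies above $N$ in $\theta$, so they converge weakly to zero.
Hence $\int_\Omega ug=0$ for every $g\in\h_0$, which means that $u$ has only positive frequencies in $\psi$.
\end{proof}

\section{Necessity of the Herglotz condition}
\label{sec:necessity}

\begin{theorem}
\label{thm:necessity}
Let $R\in(0,1)$, and let $c\in C^{1,1}([R,1])$ be positive.
In each of the following cases there is a non-zero $f\in L^\infty(M)$ with $\rt^0f=0$.
\begin{enumerate}
\item
$n=2$, and $\rho'(b)\leq0$ for some $b\in(R,1]$.
\item
$n\geq3$, $c\in C^2$, and $\rho'(b)\leq0$ for some $b\in(R,1)$.
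\item
$n\geq2$, and $\rho(r)=1-(1-r)^2/10$.
\end{enumerate}
\end{theorem}

\begin{remark}
The wave speed in the third case is smooth and satisfies the Herglotz condition of order $2$.
So the range $\beta<2$ in theorems~\ref{thm:3d} and~\ref{thm:2d} cannot be extended.
For $n=2$, $R>0$ and $c\in C^{1,1}([R,1])$, theorems~\ref{thm:2d} and~\ref{thm:necessity} show that three statements are equivalent: the Herglotz condition, injectivity of $\rt^0$ on $L^2(M)$, and injectivity of $\rt^\lambda$ on $L^2(M)$ for all bounded $\lambda$.
\end{remark}

\begin{remark}
For non-monotone $\rho$ the obstruction is the classical ambiguity of low velocity zones~\cite{GM}.
The main point is the monotone case.
On the hemisphere our construction reduces, via central projection, to the functions $z^{-k}$ in the kernel of the exterior Radon transform~\cite[Chapter~I]{H}.
The assumption $R>0$ matters, as the X-ray transform of the whole hemisphere is injective.
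\end{remark}

\begin{proof}[Proof of theorem~\ref{thm:necessity}]
Suppose first that $\rho$ is not strictly increasing.
Then there are a number $p_0$ and an interval $I=(r_-,r_+)$ with $\rho(r_+)=p_0$, so that either $\rho=p_0$ on $I$, or $\rho>p_0$ on $I$ and $\rho(r_-)=p_0$, or $\rho>p_0$ on $I$ and $r_-=R$.
A geodesic with $p\neq p_0$ either misses the shell $r\in I$ or crosses it completely.
In the latter event the integral of a radial function $f$ supported in the shell is
\[
2\int_I\frac{f\rho^2}{r\sqrt{\rho^2-p^2}}\der r.
\]
In the first alternative we take any $f\neq0$ with $\int_If\,\der r/r=0$, and in the second we take $f=r\rho'$ on $I$.
In the third no geodesic crosses the shell, and any $f$ supported there will do.

Now let $\rho$ be strictly increasing.
Then $\rho'(b)=0$, where $b=1$ in the third case.
Let $x=\log(b/r)\in(0,x_0)$, $p_0=\rho(b)$ and $m=\sqrt{p_0^2-\rho^2}$.
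From here on primes denote derivatives in $x$.
The function $h=m^2$ satisfies $h(0)=h'(0)=0$ and $h'\geq0$.

Let $L>0$ be a Lipschitz constant for $h'$ on some interval $(0,x_1)$.
There $h'(x)\leq Lx$, and integrating $h'$ over $(x-h'(x)/L,x)$ gives $h\geq(h')^2/(2L)$.
Thus $0\leq m'\leq\sqrt{L/2}$ on $(0,x_1)$.

Choose an integer $k\geq\sqrt{2L}/p_0$.
In the second case $\der\rho/\der r$ has an interior minimum at $b$, so $h''(0)=0$.
In the third case $p_0=1$ and $h''(0)=2/5$.
In these two cases we may and do take $k=1$, after shrinking $x_1$.
Define
\[
v(x)=\exp\left(-kp_0\int_x^{x_0}\frac{\der y}{m(y)}\right),
\qquad
a=p_0\left(\frac vm\right)'-kv.
\]
On $(0,x_1)$ we have $kp_0/m\geq2m'/m$, and hence $v\leq Cm^2$.
It follows that $a$ is bounded and that $v/m\to0$ as $x\to0$.

Let $f(r\omega)=\rho^{-2}a(x)\re(\omega_1+i\omega_2)^k$ for $r<b$, and $f=0$ for $r\geq b$.
On any plane through the origin, $\rho^2f$ is a linear combination of $ae^{ik\theta}$ and $ae^{-ik\theta}$, because $n=2$ or $k=1$.
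Geodesics with $p>p_0$ miss the support of $f$.

Take a geodesic with $p<p_0$ and parametrize it as in section~\ref{sec:transport}.
Then $\der x/\der\sigma=w$, $\der\theta/\der\sigma=p$ and $\der w/\der\sigma=-mm'$, and $w^2+m^2=p_0^2-p^2$.
Using $v'=kp_0v/m$ and $-m'v=m^2(v/m)'-kp_0v$, we compute
\begin{align*}
\frac{\der}{\der\sigma}\left[\left(p_0w\frac vm-ipv\right)e^{ik\theta}\right]
&=\left(p_0w^2\left(\frac vm\right)'-p_0m'v+kp^2v\right)e^{ik\theta}\\
&=(p_0^2-p^2)ae^{ik\theta}.
\end{align*}
The expression in square brackets tends to zero at both points where the geodesic meets $r=b$.
Hence $\int ae^{ik\theta}\der\sigma=0$, and the same holds for the complex conjugate.
Thus $\rt^0f=0$.
Finally, the expression in square brackets is not identically zero, so $a\neq0$.
\end{proof}

\end{document}
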